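\documentclass[12pt]{amsart}
\title{Anatomy of Beauville Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{remarks}[rmk]{Remarks}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\begin{abstract}
Let $B(\chi)$ be the number of Beauville surfaces with holomorphic Euler characteristic $\chi$. We solve the geography problem for these rigid surfaces up to a set of density zero: almost every positive integer is the Euler characteristic of a Beauville surface. In fact, for almost all $\chi$, the number $B(\chi)$ exceeds any fixed power of $\log\chi$. By contrast, almost no integer is the order of a Beauville group. The number of such orders up to $x$ is $x/(\log x)^{(\cc+o(1))/\log\log\log x}$, with $\cc=0.3706\ldots$. The algebraic inputs are a family of metabelian Beauville groups whose Euler characteristics are values of a ternary cubic polynomial, and a divisibility condition on $\ell-1$ for certain primes $\ell$ dividing the order of a Beauville group.
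\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\addtocounter{subsection}{-1}
\subsection{Notation and conventions}\noindent
The letters $\ell$, $p$ and $q$ are reserved for primes. As usual, $\omega(m)$ counts the distinct prime factors of $m$, $\tau(m)$ counts its divisors, $\varphi$ is Euler's function and $\gamma$ is Euler's constant. A statement holds for \emph{almost all} positive integers if the exceptions have asymptotic density zero. For odd squarefree $r$ we put
\[ \kappa(r)=\prod_{q\mid r}\Big(1-\frac{1}{q-1}\Big), \]
which is the density of the primes $\ell$ with $\gcd(\ell-1,r)=1$.

A \emph{generating triple} of a finite group $G$ is a triple $T=(t_1,t_2,t_3)$ of elements that generate $G$ and satisfy $t_1t_2t_3=1$. Its \emph{type} is the triple $(e_1,e_2,e_3)$ of their orders. We set
\[ \mu(T)=1-\frac1{e_1}-\frac1{e_2}-\frac1{e_3}, \]
and we let $\Sigma(T)$ be the set of all conjugates of powers of the $t_i$. A \emph{Beauville structure} on $G$ is a pair $(T,T')$ of generating triples with $\mu(T),\mu(T')>0$ and $\Sigma(T)\cap\Sigma(T')=\{1\}$. A group admitting one is a \emph{Beauville group}.

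Curves and surfaces are smooth, projective and defined over $\mathbb{C}$. The \emph{Euler characteristic} of a surface $S$ always means $\chi(S)=\chi(\mathcal{O}_S)$.

\subsection{Beauville groups versus Beauville surfaces}\noindent
A \emph{Beauville surface} is a quotient $S=(C\times C')/G$, where $C$ and $C'$ are curves of genus at least $2$, the finite group $G$ acts faithfully on each curve and freely on the product, and both $C\to C/G$ and $C'\to C'/G$ are covers of $\PP^1$ with three branch points. (These are the surfaces of \emph{unmixed} type.) Catanese \cite{Cat00} introduced them, generalizing an example of Beauville. They are minimal surfaces of general type with irregularity $0$ and $K^2=8\chi$. They are also rigid, so each is an isolated point of its moduli space. The groups that occur are exactly the Beauville groups, and the surface attached to a structure $(T,T')$ has
\begin{equation}\label{eq:chi}
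\chi(S)=\tfrac14\,\#G\cdot\mu(T)\,\mu(T').
\end{equation}

Bauer, Catanese and Grunewald \cite[Question 7.7]{BCG06} posed the problem of the existence and classification of Beauville surfaces, asking which groups occur and which surfaces each group yields. Most work on it has treated one class of groups at a time; see \cite{Fai14} for a survey.
\begin{itemize}
\item The abelian Beauville groups are the $(\Z/n\Z)^2$ with $n>1$ prime to $6$ \cite{Cat00,BCG05}. They give $\chi=\big(\frac{n-3}{2}\big)^2$.
\item Every nonabelian finite simple group other than $A_5$ is a Beauville group \cite{GLL12,GM12,FMP13}.
\item For every prime $p$ there are infinitely many Beauville $p$-groups \cite{BBF12,SV14}.
\end{itemize}

Let $B(\chi)$ denote the number of isomorphism classes of Beauville surfaces with Euler characteristic $\chi$. Garion and Penegini \cite{GP14} showed that $B(\chi)\gg\chi^2$ along a sequence coming from the groups $(\Z/p\Z)^2$, and that $B(\chi)\gg(\log\chi)^{6-\epsilon}$ along sequences coming from alternating groups. The surfaces with a given group have been counted exactly for abelian groups \cite{GJT11}, and recently for metacyclic $p$-groups and $p$-groups of class $2$ \cite{Gul26}.

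The lower bounds just quoted concern sparse sequences of $\chi$. They leave open the \emph{geography problem} for Beauville surfaces: for which $\chi$ is $B(\chi)>0$? As far as we know, it had not been shown that a positive proportion of integers occur.

For the other classical family of rigid surfaces of general type, the ball quotients, every positive $\chi$ occurs. The Cartwright--Steger surface \cite{CS10} has $\chi=1$ and positive first Betti number, and one takes its cyclic \'etale covers. A Beauville surface has first Betti number $0$, so this argument is not available.

\subsection{Anatomy of $B(\chi)$}\noindent
Our main result solves the geography problem outside a set of density zero.

\begin{thm}\label{thm:main}\mbox{ }
\begin{enumerate}
\item Almost every positive integer is the Euler characteristic of a Beauville surface.
\item For each fixed $A>0$, we have $B(\chi)\ge(\log\chi)^A$ for almost all $\chi$.
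\end{enumerate}
Both statements remain true if we count only surfaces whose group is metabelian of odd order.
\end{thm}

\begin{cor}
Fix $A>0$. For almost all $\chi$, the moduli space of minimal surfaces of general type with Euler characteristic $\chi$ and $K^2=8\chi$ has at least $(\log\chi)^A$ isolated points.
\end{cor}

Since $\frac1{42}\le\mu(T)<1$ for each triple in a Beauville structure, \eqref{eq:chi} shows that $\#G$ and $\chi(S)$ have the same order of magnitude. One might therefore expect most integers to be orders of Beauville groups. In fact these orders have density zero, although they thin out very slowly. Put
\[ \cc=e^{-\gamma}\prod_{q>2}\Big(1-\frac1{(q-1)^2}\Big)=0.3706\ldots. \]

\begin{thm}\label{thm:orders}
As $x\to\infty$, the number of integers $m\le x$ that are orders of Beauville groups is
\[ x\exp\Big(-(\cc+o(1))\frac{\log\log x}{\log\log\log x}\Big). \]
\end{thm}

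\begin{remarks}\mbox{ }
\begin{enumerate}
\item We do not determine whether the set of $\chi$ with $B(\chi)=0$ is finite.
\item Both theorems persist if one also admits surfaces of mixed type, where some elements of $G$ exchange the two curves. For Theorem \ref{thm:orders}, this is because the group of the minimal realization then has a Beauville subgroup of index $2$.
\item A precedent for counting questions of this kind is Larsen's study \cite{Lar01} of the genera in which the Hurwitz bound $84(g-1)$ is attained. Those genera are about as sparse as the cubes.
\end{enumerate}
\end{remarks}

\subsection{Algebraic results}\noindent
The surfaces in Theorem \ref{thm:main} come from the following construction. Write
\[ F_n(a,b,c)=nabc-ab-bc-ca. \]

\begin{thm}\label{thm:construction}
Let $n>1$ be prime to $6$. Let $a,b,c$ be positive integers such that every prime $\ell\mid abc$ satisfies $\ell\nmid n$ and $\gcd(\ell-1,n)>1$.
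\begin{enumerate}
\item There is a Beauville surface $S$ with group
\[ (\Z/a\Z\times\Z/b\Z\times\Z/c\Z)\rtimes(\Z/n\Z)^2 \]
and Euler characteristic $\chi(S)=\frac{n-3}{4}F_n(a,b,c)$.
\item If $a,b,c$ are distinct, there are at least $\prod_{\ell\mid b}(\gcd(\ell-1,n)-1)$ pairwise nonisomorphic such surfaces.
\end{enumerate}
\end{thm}

For example, $n=5$ and $(a,b,c)=(1,1,11)$ give a group of order $275$ and a surface with $\chi=16$. When $a=b=1$ and $n,c$ are prime, the group is $\Z/n\Z\times(\Z/c\Z\rtimes\Z/n\Z)$. Carta and Fairbairn \cite{CF19} have already remarked that groups of this shape are Beauville groups.

The restriction on the primes dividing $abc$ confines each variable to a set of density zero, and this is the main difficulty in proving Theorem \ref{thm:main}. We deal with it by choosing $n$ in terms of $\chi$. Almost every $\chi$ has a prime factor $\frac{n-3}{2}$ for which $n$ has many small prime factors, and for such an $n$ only a small proportion of the primes are forbidden. The next result shows that some restriction of this kind is unavoidable.

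\begin{thm}\label{thm:div}
Let $G$ be a Beauville group with a normal Sylow subgroup of prime order $\ell$. Then either $4\mid\ell-1$, or $q\mid\ell-1$ for some odd prime $q$ with $q^2\mid\#G$.
\end{thm}

\section{Beauville structures on split extensions}
\noindent
We use the following dictionary between groups and surfaces. A convenient summary is \cite[\S\S1--2]{GP14}.

\begin{prop}[{Catanese \cite{Cat00}}]\label{prop:dictionary}\mbox{ }
\begin{enumerate}
\item A Beauville structure $(T,T')$ on $G$ determines a Beauville surface $(C\times C')/G$ satisfying \eqref{eq:chi}. The entry $t_i$ of $T$ generates the stabilizer of a point of $C$ above the $i$th branch point, and acts on the tangent space there as the rotation through $2\pi/e_i$. The same holds for $T'$ and $C'$.
\item Every isomorphism between two such surfaces is induced by an isomorphism of the products that carries one group onto the other. That isomorphism is a product of isomorphisms of curves, possibly followed by the exchange of the factors.
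\end{enumerate}
\end{prop}

Let $H$ be a finite group. We call an $H$-module $V$ \emph{admissible} if it is a finite direct sum $\bigoplus_j V_j$, where
\begin{itemize}
\item $V_j=\Z/\ell_j^{k_j}\Z$ with $k_j\ge1$ and $\ell_j\nmid\#H$,
\item $H$ acts on $V_j$ through a nontrivial character $\theta_j\colon H\to(\Z/\ell_j^{k_j}\Z)^\times$, and
\item the modules $V_j/\ell_jV_j$ are pairwise nonisomorphic.
\end{itemize}
The values of $\theta_j$ have order prime to $\ell_j$. Thus $\theta_j(h)-1$ is a unit whenever it is nonzero.

\begin{lem}\label{lem:lift}
Let $V$ be admissible, and let $(t_1,t_2,t_3)$ be a generating triple of $H$, of type $(e_1,e_2,e_3)$. It lifts to a generating triple $(\tilde t_1,\tilde t_2,\tilde t_3)$ of $V\rtimes H$ with the following property: the $V_j$-component of $\tilde t_i^{\,e_i}\in V$ generates $V_j$ if $\theta_j(t_i)=1$, and is zero otherwise.
\end{lem}

\begin{proof}
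We write the group law as $(v,h)(v',h')=(v+hv',hh')$ and read the index $i$ modulo $3$. Fix $j$. Any two of the $t_i$ generate $H$, so $\theta_j$ kills at most one of them. Choose $i$ with $\theta_j(t_{i+1})\ne1$ and $\theta_j(t_{i+2})\ne1$, and lift $t_i,t_{i+1},t_{i+2}$ to
\begin{equation}\label{eq:lifts}
(1,t_i),\qquad(0,t_{i+1}),\qquad(-\theta_j(t_{i+2}),t_{i+2})
\end{equation}
in $V_j\rtimes H$. These elements have product $1$. Doing this for every $j$ defines lifts $\tilde t_1,\tilde t_2,\tilde t_3\in V\rtimes H$ with product $1$.

If $h\in H$ has order $e$ and $v\in V_j$, then $(v,h)^e$ is the element $(1+\theta_j(h)+\dots+\theta_j(h)^{e-1})v$ of $V_j$. This is $ev$ if $\theta_j(h)=1$, and $0$ otherwise. The assertion about the powers follows.

Let $G_0$ be the group generated by the lifts. It maps onto $H$, so $G_0\cap V$ is a submodule of $V$. Suppose that this submodule is proper. Since the simple modules $V_j/\ell_jV_j$ are pairwise nonisomorphic, every maximal submodule of $V$ is the kernel of a projection $V\to V_j/\ell_jV_j$. So for some $j$, the image of $G_0$ in $(V_j/\ell_jV_j)\rtimes H$ is isomorphic to $H$, and has order prime to $\ell_j$. Now let $(v,h)$ act on $\F_{\ell_j}$ by $s\mapsto\theta_j(h)s+v$. The last two elements of \eqref{eq:lifts} each have a unique fixed point, and the two fixed points are different. Their commutator therefore acts as a nontrivial translation, which has order $\ell_j$. This is a contradiction, so $G_0=V\rtimes H$.
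\end{proof}

The next step is a case of a lifting principle of Fuertes and Jones \cite{FJ11}.

\begin{lem}\label{lem:extend}
Let $(T,T')$ be a Beauville structure on $H$, and let $V$ be admissible. Suppose that no $\theta_j$ kills an entry of $T'$. Then the lifts $\tilde T,\tilde T'$ from Lemma \ref{lem:lift} form a Beauville structure on $V\rtimes H$.
\end{lem}

\begin{proof}
Lifting does not decrease orders, so $\mu(\tilde T),\mu(\tilde T')>0$. Projecting to $H$ shows that $\Sigma(\tilde T)\cap\Sigma(\tilde T')\subset V$. The entries of $\tilde T'$ have the same orders as those of $T'$, and these are prime to $\#V$. Hence $\Sigma(\tilde T')\cap V$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
Let $H=(\Z/n\Z)^2$, with generating triples
\begin{equation}\label{eq:abelian}
T=\big((1,0),(0,1),(-1,-1)\big),\qquad T'=\big((1,2),(3,4),(-4,-6)\big).
\end{equation}
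For each entry $(u,v)$ of $T'$, the numbers $u$, $v$ and $u-v$ are units modulo $n$. It follows that $(T,T')$ is a Beauville structure.

For $m\in\{a,b,c\}$, consider the $n$th roots of unity in $\Z/m\Z$ that are not congruent to $1$ modulo any prime factor of $m$. There are $\prod_{\ell\mid m}(\gcd(\ell-1,n)-1)\ge1$ of them. Choose such roots $\xi_1,\xi_2,\xi_3$ modulo $a,b,c$ respectively, and let $(u,v)\in H$ act on $V=\Z/a\Z\times\Z/b\Z\times\Z/c\Z$ as multiplication by
\[ (\xi_1^{\,v},\ \xi_2^{\,u},\ \xi_3^{\,u-v}). \]
Split each of the three factors into its primary parts. The character of a primary part of the $i$th factor kills the $i$th entry of $T$, and it kills no other entry of $T$ or $T'$. In particular $V$ is admissible, even if $a,b,c$ have common factors. Lemmas \ref{lem:lift} and \ref{lem:extend} give a Beauville structure on $V\rtimes H$ whose triples have types $(na,nb,nc)$ and $(n,n,n)$. By \eqref{eq:chi},
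\[ \chi(S)=\frac{n^2abc}{4}\Big(1-\frac1{na}-\frac1{nb}-\frac1{nc}\Big)\Big(1-\frac3n\Big)=\frac{n-3}{4}F_n(a,b,c). \]
This proves (i).

For (ii) it is enough to recover $\xi_2$ from the isomorphism class of $S$. By Proposition \ref{prop:dictionary}(ii), that class determines the two curves together with the group action. The curve $C$ is the one whose three branching orders are distinct, and these orders label its branch points. By Proposition \ref{prop:dictionary}(i), we recover the conjugacy classes of $\tilde t_1$ and $\tilde t_2$. The $n$th power of any conjugate of $\tilde t_2$ generates the normal subgroup $\Z/b\Z$, and any conjugate of $\tilde t_1$ acts on this subgroup as multiplication by $\xi_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Fix a Beauville structure on $G$. If a prime $p$ divides the order of some entry of each triple, then $p^2\mid\#G$. Indeed, otherwise all subgroups of order $p$ would be conjugate, and would lie in both sets $\Sigma$. So the entries of one triple, say $(t_1,t_2,t_3)$, have orders prime to $\ell$.

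By the Schur--Zassenhaus theorem, $G=\F_\ell\rtimes H$, where $H$ acts through a character $\theta$ of some order $e\mid\ell-1$. We also view $\theta$ as a character of $G$. The group $G$ maps onto the group $\bar G$ of affine maps $s\mapsto\theta(h)s+v$ of $\F_\ell$, which has order $\ell e$.

Suppose that $e\le2$. As $\theta(t_1)\theta(t_2)\theta(t_3)=1$, some $\theta(t_i)$ equals $1$. The image of $t_i$ in $\bar G$ is then a translation of order prime to $\ell$, so it is trivial. Thus $\bar G$ is generated by the image of one of the other entries, which is impossible since $\ell\mid\#\bar G$.

So $e$ is divisible by $4$ or by an odd prime $q$. In the second case $G$ maps onto $\Z/q\Z$. Each triple then has an entry of order divisible by $q$, and hence $q^2\mid\#G$.
\end{proof}

To obtain the constant in Theorem \ref{thm:orders} we also need characters of orders $3$ and $4$, which abelian Beauville groups do not have. Beauville $2$-groups and $3$-groups are well known, but we require a specific abelian quotient, so we give a direct construction. As in \cite{SV14}, the groups are taken to be quotients of a triangle group.

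\begin{lem}\label{lem:pgroups}
Let $(p,m)=(2,4)$ or $(3,9)$. There is a finite $p$-group $P$ with a Beauville structure $(T,T')$ and a homomorphism $P\to(\Z/m\Z)^2$ sending the first two entries of $T$ to $(1,0)$ and $(0,1)$.
\end{lem}

\begin{proof}
Let $\zeta=e^{2\pi i/m}$, and let $(u,v)$ be one of the pairs $(1,2)$, $(2,-1)$, $(3,1)$. None of $u$, $v$, $u-v$, $uv$ is divisible by $m$. Consider the affine maps of $\Z[\zeta]$ given by
\[ \alpha_{u,v}(s)=\zeta^{v}s,\qquad\beta_{u,v}(s)=\zeta^{-u}s+1. \]
These two maps and their product have multipliers that are nontrivial $m$th roots of unity, so all three have order dividing $m$. The maps $\alpha_{u,v}^{u}$ and $\beta_{u,v}^{-v}$ have the same multiplier $\zeta^{uv}\ne1$, but different fixed points in $\mathbb{C}$. Hence $\alpha_{u,v}^u\beta_{u,v}^v$ is a nonzero translation. Fix $k$ so large that, for all three pairs, this translation has order greater than $m$ modulo $p^k$.

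Let $P_0$ be the finite $p$-group of all maps $s\mapsto\zeta^js+t$ of $\Z[\zeta]/(p^k)$. Let $P$ be the subgroup of $(\Z/m\Z)^2\times P_0^3$ generated by
\[ \alpha=\big((1,0),\alpha_{1,2},\alpha_{2,-1},\alpha_{3,1}\big),\qquad\beta=\big((0,1),\beta_{1,2},\beta_{2,-1},\beta_{3,1}\big). \]
Put
\[ T=\big(\alpha,\beta,(\alpha\beta)^{-1}\big),\qquad T'=\big(\alpha\beta^2,\ \beta^{-1}\alpha^2,\ (\alpha\beta\alpha^2)^{-1}\big). \]
The Frattini quotient of $P$ is $(\Z/p\Z)^2$, and $(1,2)$ and $(2,-1)$ form a basis of it. So $T'$ is a generating triple.

The entries of $T$ and their images in $(\Z/m\Z)^2$ all have order $m$. Thus no nontrivial element of $\Sigma(T)$ maps to $0$. Up to conjugation and inversion, the entries of $T'$ are the three elements $\alpha^u\beta^v$, and so they have order greater than $m$. Thus every element of order $p$ in $\Sigma(T')$ is an $m$th power, and does map to $0$. It follows that $\Sigma(T)\cap\Sigma(T')=\{1\}$. Finally, all six orders are at least $4$, so $\mu(T),\mu(T')>0$.
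\end{proof}

\section{Values of $F_n$ at integers with restricted prime factors}\label{sec:values}
\noindent
This section is devoted to the following result.

\begin{thm}\label{thm:values}
Let $Q$ be squarefree and prime to $6$, with $\kappa=\kappa(Q)\le\frac1{10}$. Let $n\equiv1\pmod 6$ be a positive multiple of $Q$. Call $N$ \emph{representable} if $N=F_n(a,b,c)$ for positive integers $a<b<c$ such that
\begin{enumerate}
\item every prime $\ell\mid abc$ satisfies $\ell\nmid n$ and $\gcd(\ell-1,Q)>1$, and
\item $\omega(b)\ge\frac12\log\log N$.
\end{enumerate}
Then the even positive integers that are not representable have upper density $O(\kappa\log\frac1\kappa)$. The implied constant is absolute.
\end{thm}

As in Romanoff's method \cite{Rom34}, we bound the second moment of a representation function by a sieve and apply the Cauchy--Schwarz inequality. That method usually loses a constant factor and yields only a positive proportion. Here we sift by a set of primes of small density $\kappa$, and the factor lost tends to $1$ as $\kappa\to0$.

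\subsection{Preliminaries}\noindent
We need two standard tools. The first is a weak form of the fundamental lemma of the sieve, and the second is the Landau--Selberg--Delange theorem.

\begin{prop}[{\cite[Theorem 2.5]{HR74}}]\label{prop:sieve}
Let $2\le z\le Y$. For each prime $\ell\le z$ choose $k_\ell\le\min\{2,\ell-1\}$ residue classes modulo $\ell$. The number of integers in an interval of length $Y$ that lie in none of these classes is
\[ \Big(1+O\Big(\frac{\log z}{\log Y}\Big)\Big)\,Y\prod_{\ell\le z}\Big(1-\frac{k_\ell}{\ell}\Big), \]
with an absolute implied constant.
\end{prop}

\begin{prop}[{\cite[Theorem 13.2]{Kou19}}]\label{prop:LSD}
Let $f$ be multiplicative with $|f|\le1$. Suppose that for some $\delta\in\mathbb{C}$ we have $\sum_{\ell\le t}f(\ell)\log\ell=\delta t+O_A(t/(\log t)^A)$ for every $A$. Then, as $t\to\infty$,
\[ \sum_{m\le t}f(m)=\Big(\frac{c_f}{\Gamma(\delta)}+o(1)\Big)t(\log t)^{\delta-1},\quad\text{where}\quad c_f=\prod_\ell\Big(1-\frac1\ell\Big)^{\delta}\sum_{j\ge0}\frac{f(\ell^j)}{\ell^j}. \]
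\end{prop}

Fix $Q$ and $n$ as in Theorem \ref{thm:values}. Fix also $w\ge\max\{n,1000\}$, and put $W=\prod_{\ell\le w}\ell$. For the rest of this section implied constants are absolute. The terms $o(1)$, and the point from which an estimate holds, may depend on $Q$, $n$ and $w$.

A prime $\ell>w$ is \emph{good} if $\gcd(\ell-1,Q)>1$, and \emph{bad} otherwise. Let $\Ss$ be the set of positive integers all of whose prime factors are good. Put
\[ V(t)=\prod_{\ell\le t,\ \ell\text{ bad}}\Big(1-\frac1\ell\Big),\qquad\rho=\frac{e^{\gamma\kappa}}{\Gamma(1-\kappa)}=1+O(\kappa). \]
By Mertens' theorem for progressions, $V(t)(\log t)^\kappa$ tends to a positive limit. Hence
\begin{equation}\label{eq:V}
V(t^\eta)\sim\eta^{-\kappa}V(t)\qquad\text{for each fixed }\eta>0.
\end{equation}

\begin{lem}\label{lem:count}
Each reduced residue class modulo $W$ contains $(\rho+o(1))\,tV(t)/W$ elements of $\Ss\cap[1,t]$.
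\end{lem}

\begin{proof}
Let $\psi$ be a Dirichlet character modulo $W$. As $Q\mid W$, the prime number theorem for progressions shows that Proposition \ref{prop:LSD} applies to $f=\psi\one_{\Ss}$. If $\psi$ is principal, then $\delta=1-\kappa$, and Mertens' theorem gives
\[ c_f=\lim_{t\to\infty}\frac{\varphi(W)}{W}V(t)(e^\gamma\log t)^\kappa. \]
So the sum of $f$ up to $t$ is $(\rho+o(1))\,tV(t)\varphi(W)/W$. If $\psi$ is not principal, it has mean zero on the reduced classes, so $|\delta|\le\kappa$. Since $\kappa-1<-\kappa$, the sum is then $o(tV(t))$. Now use the orthogonality of characters.
\end{proof}

For given $a$ and $b$ we write
\[ d=d(a,b)=nab-a-b=(na-1)b-a,\qquad\text{so that}\qquad F_n(a,b,c)=dc-ab. \]

\begin{lem}\label{lem:local}
For every even integer $\nu$ there is an integer $b_0$ such that $b_0$, $d(1,b_0)$ and $\nu+b_0$ are all prime to $W$.
\end{lem}

\begin{proof}
We work modulo each prime $\ell\le w$. For $\ell=2$ take $b_0=1$. For odd $\ell$, each of the three conditions excludes at most one class, since $d(1,b_0)=(n-1)b_0-1$. This suffices for $\ell\ge5$. For $\ell=3$ the second condition excludes nothing, because $n\equiv1\pmod3$.
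\end{proof}

\subsection{A family of pairs $(a,b)$}\noindent
Fix an even $\nu$ and a corresponding $b_0$. Let $x$ be large, put $y=x^{1/200}$, and define
\begin{align*}
\Aa&=\{a\text{ prime}:\ y<a\le y^2,\ a\equiv1\ (\mathrm{mod}\ W)\},\\
\Bb&=\{b\in\Ss:\ y^{14}<b\le y^{28},\ b\equiv b_0\ (\mathrm{mod}\ W),\ \omega(b)\ge\tfrac12\log\log 2x\}.
\end{align*}
Note that $\Aa\subset\Ss$. For $(a,b)\in\Aa\times\Bb$, the number $d$ is prime to $W$, is at most $ny^{30}$, and equals $(1+o(1))nab$.

Let $M_\Aa$ and $M_\Bb$ be the sums of the reciprocals of the elements of $\Aa$ and $\Bb$. Then
\begin{equation}\label{eq:mass}
M_\Aa\sim\frac{\log2}{\varphi(W)},\qquad M_\Bb\gg\frac{V(x)\log x}{W}.
\end{equation}
The first estimate is Mertens' theorem for progressions. Without the condition on $\omega(b)$, the second follows from Lemma \ref{lem:count} by partial summation. The integers $b\le x$ failing that condition have reciprocal sum at most
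\[ 2^{\frac12\log\log2x}\sum_{b\le x}\frac{2^{-\omega(b)}}{b}\ll(\log x)^{(1+\log2)/2}. \]
This is negligible, as $(1+\log2)/2<0.9\le1-\kappa$.

Choose $a\in\Aa$ and $b\in\Bb$ independently at random, with probabilities $1/(aM_\Aa)$ and $1/(bM_\Bb)$.

\begin{lem}\label{lem:spread}
Let $k$ be prime to $W$, and let $r\in\Z$.
\begin{enumerate}
\item If $k\le y^{1/2}$, then $\Prob(a\equiv r\bmod k)\ll1/\varphi(k)$.
\item If $k\le ny^6$, then $\Prob(b\equiv r\bmod k)\ll1/\varphi(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the Brun--Titchmarsh inequality and \eqref{eq:mass}. For (ii), let $t\ge y^{14}$. The integers up to $t$ in a given class modulo $Wk$ are parametrized by an interval of length $t/(Wk)\ge y^7$. Sift them by the bad primes $\ell\le y$ that do not divide $k$. By Proposition \ref{prop:sieve} and \eqref{eq:V}, the number remaining is
\[ \ll\frac{t}{Wk}\cdot V(y)\frac{k}{\varphi(k)}\ll\frac{tV(x)}{W\varphi(k)}. \]
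Partial summation and \eqref{eq:mass} complete the proof.
\end{proof}

Let $(a',b')$ be an independent copy of $(a,b)$, and put
\[ d'=d(a',b'),\qquad g=\gcd(d,d'),\qquad D=ab-a'b'. \]
We call the two pairs \emph{compatible} if they are distinct and $g\mid D$. Compatible pairs are \emph{generic} if $a\ne a'$ and $D\ne0$, and \emph{degenerate} otherwise. Define
\[ h=\prod_{\ell\mid dd'D,\ \ell>w}\Big(1-\frac1\ell\Big)^{-2} \]
if the pairs are generic, and $h=0$ in all other cases. The next lemma says that, on average, the conditions $d\mid N+ab$ and $d'\mid N+a'b'$ on an integer $N$ have almost no positive correlation.

\begin{lem}\label{lem:correlation}
For large $x$, we have
\begin{enumerate}
\item $\E[g\cdot\one_{\mathrm{degenerate}}]\le y^{-1/2}$,
\item $\E[gh]\le1+O(w^{-1/10})+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with two observations. First, $\gcd(na-1,a)=1$. So for given $a$ and $k$, the congruence $(na-1)s\equiv a\pmod k$ has at most one solution $s$. In particular, the condition $k\mid d$ confines $b$ to at most one class modulo $k$.

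Second, suppose that the pairs are compatible. Modulo $g$ we have $ab\equiv a'b'$, and hence $a+b\equiv nab\equiv na'b'\equiv a'+b'$. Therefore $(a'-a)(a'-b)\equiv(a'-a')(a'-b')=0$. Multiplying by $na-1$ and using $(na-1)b\equiv a$, we find that
\begin{equation}\label{eq:Delta}
g\mid\Delta,\qquad\text{where}\quad\Delta=(a'-a)\big((na-1)a'-a\big).
\end{equation}
The number $\Delta$ does not involve $b$ or $b'$, and $0<|\Delta|\le ny^6$ when $a\ne a'$.

We now prove (i). Suppose that $a\ne a'$ and $D=0$. Then $b'$ is determined by $a,a',b$, so this case has probability at most $y^{-14}$. By \eqref{eq:Delta} it contributes at most $ny^{-8}$.

Suppose instead that $a=a'$, an event of probability at most $1/(yM_\Aa)$. By symmetry we may assume $b'>b$, and by the first observation $b'\equiv b\pmod g$. For given $a$ and $b$, the expectation over $b'$ is thus at most
\[ \sum_{k\mid d}k\sum_{1\le j\le x}\frac{1}{(b+jk)M_\Bb}\ll\tau(d)\log x\le x^{o(1)}. \]
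So this case contributes at most $y^{-1+o(1)}$, and (i) follows.

For (ii), we first show that
\begin{equation}\label{eq:h}
\E[h^{10}]\le1+O(w^{-1/5})+o(1).
\end{equation}
For $\ell>1000$ we have $(1-1/\ell)^{-20}\le1+21/\ell$. So for generic pairs,
\[ h^{10}\le\sum_{k\mid dd'D}\frac{21^{\omega(k)}}{k}, \]
where $k$ runs over squarefree integers prime to $W$. As $0<|dd'D|\le x$, the terms with $k>y^{1/2}$ total $o(1)$. If $1<k\le y^{1/2}$ and $k\mid dd'D$, then $k>w$, and some divisor $k_1\ge k^{1/3}$ of $k$ divides one of $d$, $d'$, $D$. Once the other three variables are given, each of these conditions confines $b$ or $b'$ to at most one class modulo $k_1$. (For $D$, note that $a$ is a prime exceeding $k_1$.) Lemma \ref{lem:spread}(ii) gives $\Prob(k\mid dd'D)\ll\tau(k)k^{-1/4}$. Summing over $k>w$ yields \eqref{eq:h}.

Now we split $\E[gh]$ according to the value of $g$, which is prime to $W$.

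\vskip 0.1in
\noindent\textbf{Case I: } $g=1$.

Since $h\le h^{10}$, the contribution is bounded by \eqref{eq:h}.

\vskip 0.1in
\noindent\textbf{Case II: } $g=k$, where $w<k\le y^{1/2}$.

If $k\mid\Delta$, then some divisor $k_1\ge k^{1/2}$ of $k$ divides one of the two factors of $\Delta$. Given $a$, either possibility confines $a'$ to at most one class modulo $k_1$. Given $a$ and $a'$, the conditions $k\mid d$ and $k\mid d'$ confine each of $b$ and $b'$ to at most one class modulo $k$. By \eqref{eq:Delta} and Lemma \ref{lem:spread},
\[ \Prob(\text{generic and }g=k)\ll\frac{1}{\varphi(k)^2}\sum_{k_1\mid k,\ k_1\ge k^{1/2}}\frac1{\varphi(k_1)}\ll k^{-12/5}. \]
By H\"older's inequality and \eqref{eq:h}, the contribution of all such $k$ is
\[ \ll\sum_{k>w}k\cdot\big(k^{-12/5}\big)^{9/10}\ll w^{-1/10}. \]

\vskip 0.1in
\noindent\textbf{Case III: } $g>y^{1/2}$.

Fix $a\ne a'$. Then $g$ is one of the at most $x^{o(1)}$ divisors $k$ of $\Delta$. By Lemma \ref{lem:spread}(ii), each $k$ occurs with probability $O(\varphi(k)^{-2})$. As $h\le x^{o(1)}$ and $k/\varphi(k)^2\le y^{-1/2+o(1)}$, the contribution is $o(1)$.
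\end{proof}

\subsection{The two moments}

\begin{proof}[Proof of Theorem \ref{thm:values}]
Let $N$ run over the integers in $(x,2x]$ congruent to $\nu$ modulo $W$. There are $X+O(1)$ of them, where $X=x/W$. Put
\[ R(N)=\#\Big\{(a,b)\in\Aa\times\Bb:\ d\mid N+ab\ \text{ and }\ \frac{N+ab}{d}\in\Ss\Big\}. \]
If $R(N)>0$, then $N$ is representable: we take $c=(N+ab)/d$, which exceeds $x^{1/2}$ and hence $b$. Put $\lambda=M_\Aa M_\Bb V(x)/n$. By \eqref{eq:mass}, $\lambda$ is at least a positive multiple of $(\log x)^{1-2\kappa}$, so $\lambda\to\infty$.

Fix $(a,b)$. By Lemma \ref{lem:local}, the congruence $dc-ab\equiv\nu\pmod W$ is equivalent to $c$ lying in a certain reduced class modulo $W$. The condition $x<dc-ab\le2x$ puts $c$ in an interval with endpoints $x/d+O(1)$ and $2x/d+O(1)$. By Lemma \ref{lem:count}, the number of such $c\in\Ss$ is $(\rho+o(1))XV(x/d)/d$, uniformly in $(a,b)$. Since $V(x/d)\ge V(x)$, summing over $(a,b)$ gives
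\begin{equation}\label{eq:first}
\sum_NR(N)\ge(\rho+o(1))X\lambda.
\end{equation}

Next fix distinct pairs $(a,b)$ and $(a',b')$, and consider the $N$ for which both are counted by $R(N)$. There are none unless the pairs are compatible. If they are compatible, then $N$ lies in a single class modulo $Wdd'/g$, whose members in $(x,2x]$ are parametrized by an interval of length
\[ Y=\frac{Xg}{dd'}\ge x^{1/2}. \]
For degenerate pairs we use the trivial bound $2Y$. For generic pairs, $N$ must avoid the two distinct classes $-ab$ and $-a'b'$ modulo each bad prime $\ell\nmid dd'D$. We apply Proposition \ref{prop:sieve} with $z=x^\kappa$. Since $1-2/\ell\le(1-1/\ell)^2$, the number of $N$ is at most
\[ (1+O(\kappa))\,Y\,V(x^\kappa)^2\,h. \]
Now sum over the pairs, recalling that $dd'=(1+o(1))n^2aba'b'$. By Lemma \ref{lem:correlation} and \eqref{eq:V},
\begin{equation}\label{eq:second}
\begin{split}
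\sum_NR(N)(R(N)-1)&\le(1+o(1))X\Big(\frac{M_\Aa M_\Bb}{n}\Big)^2\Big((1+O(\kappa))V(x^\kappa)^2\,\E[gh]+2y^{-1/2}\Big)\\
&\le\kappa^{-2\kappa}\big(1+O(\kappa+w^{-1/10})+o(1)\big)X\lambda^2.
\end{split}
\end{equation}

Let $X_0$ be the number of $N$ with $R(N)>0$. By the Cauchy--Schwarz inequality, \eqref{eq:first} and \eqref{eq:second},
\[ \frac{X}{X_0}\le\frac{X}{\sum R(N)}+\frac{X\sum R(N)(R(N)-1)}{\big(\sum R(N)\big)^2}\le1+O\Big(\kappa\log\frac1\kappa+w^{-1/10}\Big)+o(1). \]
This holds for each of the $W/2$ even classes $\nu$ modulo $W$. So for large $x$, the number of even integers in $(x,2x]$ that are not representable is $O((\kappa\log\frac1\kappa+w^{-1/10})x)$. Summing over dyadic intervals bounds their upper density by $O(\kappa\log\frac1\kappa+w^{-1/10})$. The notion of representability does not involve $w$, so we may let $w\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Almost all Euler characteristics occur}

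\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to prove (ii) using the surfaces of Theorem \ref{thm:construction}, whose groups are metabelian of odd order. Put $K=e^{2A+2}$, and let $Q$ be the product of the primes in $(K+1,z]$. Then $Q$ is prime to $6$, and $\kappa=\kappa(Q)\to0$ as $z\to\infty$. Fix $z$ so large that $\kappa\le\frac1{10}$.

The conditions
\[ p\equiv2\pmod3,\qquad2p+3\equiv0\pmod Q \]
define a reduced class modulo $3Q$. By Dirichlet's theorem, there is a finite set $\mathcal{U}$ of primes in this class with
\[ \log\frac1\kappa\le\sum_{p\in\mathcal{U}}\frac1p\le1+\log\frac1\kappa. \]
For $p\in\mathcal{U}$, the number $n=2p+3$ is a multiple of $Q$ and is congruent to $1$ modulo $6$. So Theorem \ref{thm:values} applies to it.

We discard two sets of integers $\chi$. The first consists of those with no prime factor in $\mathcal{U}$. It has density $\prod_{p\in\mathcal{U}}(1-1/p)\le\kappa$. The second consists of those divisible by some $p\in\mathcal{U}$ for which $2\chi/p$ is not representable with respect to $n=2p+3$. The constant in Theorem \ref{thm:values} does not depend on $n$, so this set has upper density
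\[ \ll\kappa\log\frac1\kappa\cdot\sum_{p\in\mathcal{U}}\frac1p\ll\kappa\Big(\log\frac1\kappa\Big)^2. \]

For any remaining $\chi$, choose $p\in\mathcal{U}$ dividing $\chi$, put $n=2p+3$, and write $2\chi/p=F_n(a,b,c)$ as in Theorem \ref{thm:values}. Then
\[ \chi=\frac p2F_n(a,b,c)=\frac{n-3}{4}F_n(a,b,c). \]
Each prime $\ell\mid abc$ has $\ell\nmid n$ and $\gcd(\ell-1,n)\ge\gcd(\ell-1,Q)>K+1$. By Theorem \ref{thm:construction},
\[ B(\chi)\ge K^{\omega(b)}\ge\big(\log(2\chi/p)\big)^{A+1}. \]
As $\mathcal{U}$ is finite, this exceeds $(\log\chi)^A$ once $\chi$ is large. Hence the integers with $B(\chi)<(\log\chi)^A$ have upper density $O(\kappa(\log\frac1\kappa)^2)$. Letting $z\to\infty$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:orders}: Orders of Beauville groups}
\noindent
We need Mertens' theorem for progressions with some uniformity in the modulus.

\begin{prop}[Norton \cite{Nor76}, Pomerance \cite{Pom77}]\label{prop:NP}
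Let $x\ge k\ge3$ and $\gcd(j,k)=1$, and let $p_j$ be the least prime congruent to $j$ modulo $k$. Then, with an absolute implied constant,
\[ \sum_{\ell\le x,\ \ell\equiv j\ (\mathrm{mod}\ k)}\frac1\ell=\frac{\log\log x}{\varphi(k)}+O\Big(\frac1{p_j}+\frac{\log k}{\varphi(k)}\Big). \]
\end{prop}

Put $L=\log\log x$ and $Z=\exp(L/\sqrt{\log L})$. For odd squarefree $r$, let $\Pp(r)$ be the set of primes $\ell\equiv3\pmod4$ with $\ell\nmid r$ and $\gcd(\ell-1,r)=1$. It consists of the primes in $\frac12\kappa(r)\varphi(4r)$ reduced classes modulo $4r$. Suppose that $r\le Z$. The least primes in these classes are distinct, and there are at most $4Z$ of them, so their reciprocal sum is $O(\log L)$. Also $\log4r=o(L)$. Hence, uniformly for $r\le Z$,
\begin{equation}\label{eq:recip}
\sum_{\ell\le x,\ \ell\in\Pp(r)}\frac1\ell=\Big(\frac12+o(1)\Big)\kappa(r)L+O(\log L).
\end{equation}
Moreover, the identity $1-\frac1{q-1}=(1-\frac1q)(1-\frac1{(q-1)^2})$ and Mertens' theorem give
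\begin{equation}\label{eq:constant}
\frac12\prod_{2<q\le z}\Big(1-\frac1{q-1}\Big)\sim\frac{\cc}{\log z}\qquad(z\to\infty).
\end{equation}

The upper bound combines Theorem \ref{thm:div} with the familiar fact that, for most $m$, the large Sylow subgroups of a group of order $m$ are normal and of prime order (cf.\ \cite{Ber76}).

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:orders}]
Let $m\le x$ be the order of a Beauville group $G$, and let $s$ be the largest squarefull divisor of $m$. Only $O(x/\sqrt Z)$ integers up to $x$ have $s>Z$. The number of integers up to $x$ divisible by $\ell(j\ell+1)$ for some prime $\ell>(\log x)^2$ and some $j\ge1$ is at most
\[ \sum_{\ell>(\log x)^2}\ \sum_{j\le x}\frac{x}{j\ell^2}\ll\frac{x}{\log x}. \]
Both counts are smaller than the claimed bound, so we may assume that $m$ is of neither kind.

Let $\ell>(\log x)^2$ be a prime factor of $m$. Then $\ell^2\nmid m$, because $Z<\ell$. By Sylow's theorem, the subgroup of order $\ell$ is normal in $G$. Theorem \ref{thm:div} now shows that $\ell\notin\Pp(r)$, where $r$ is the product of the odd primes dividing $s$.

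Fix $s$, and apply Proposition \ref{prop:sieve} to $m/s$, sifting by the primes of $\Pp(r)$ in $((\log x)^2,\sqrt x]$. The primes up to $x$ outside this interval have reciprocal sum $O(\log L)$. By \eqref{eq:recip}, the number of possible $m$ is at most
\[ \frac xs\exp\Big(-\Big(\frac12+o(1)\Big)\kappa(r)L+O(\log L)\Big). \]
For large $x$, the product of the odd primes up to $L$ exceeds $Z$. So $r$ has fewer prime factors than there are odd primes up to $L$, and \eqref{eq:constant} gives $\frac12\kappa(r)\ge(\cc+o(1))/\log L$. Since the reciprocals of the squarefull numbers have a finite sum, the upper bound follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:orders}]
Let $z=L/(\log L)^2$, let $n$ be the product of the primes in $[5,z]$, and put $r=3n$. Then $r\le Z$ for large $x$. Let $H$ be the direct product of $(\Z/n\Z)^2$ and the two groups of Lemma \ref{lem:pgroups}. We have
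\[ \#H=\exp(O(z))=\exp(o(L/\log L)). \]
The three factors have coprime orders. So the Beauville structures of \eqref{eq:abelian} and Lemma \ref{lem:pgroups}, taken componentwise, form a Beauville structure $(T,T')$ on $H$. Writing $T=(t_1,t_2,t_3)$, we have a homomorphism $H\to(\Z/36n\Z)^2$ that sends $t_1$ and $t_2$ to the standard basis.

Call a prime \emph{excluded} if it is at most $z$ or lies in $\Pp(r)$. Let $m$ be a positive integer with no excluded prime factor, and let $\ell^k$ be the exact power of a prime $\ell\mid m$ in $m$. Then $\ell\nmid\#H$, and $(\Z/\ell^k\Z)^\times$ contains an element $\xi$ whose order is either $4$ or a prime factor of $r$. So there is a character $\theta\colon H\to(\Z/\ell^k\Z)^\times$ with
\[ \theta(t_1)=\theta(t_2)=\xi,\qquad\theta(t_3)=\xi^{-2}, \]
and none of these values is $1$. Together these characters make $\Z/m\Z$ an admissible $H$-module. By Lemma \ref{lem:extend}, with the roles of $T$ and $T'$ exchanged, $m\cdot\#H$ is the order of a Beauville group.

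It remains to count such $m\le x/\#H$. Take $m=m_0p$, where $m_0\le x^{1/3}$ has no excluded prime factor and $p>x^{1/3}$ is a prime congruent to $1$ modulo $4$. These products are distinct, and their number is
\[ \gg\frac{x}{\#H\cdot\log x}\sum_{m_0}\frac1{m_0}. \]
Every integer up to $x^{1/3}$ is the product of some $m_0$ and a number composed of excluded primes. Hence
\[ \sum_{m_0}\frac1{m_0}\ge\prod_{\substack{\ell\le x\\ \ell\text{ excluded}}}\Big(1-\frac1\ell\Big)\sum_{j\le x^{1/3}}\frac1j\gg\log x\cdot\exp\Big(-(\cc+o(1))\frac{L}{\log L}\Big), \]
by \eqref{eq:recip}, \eqref{eq:constant} and the relation $\log z\sim\log L$. This proves the lower bound.
\end{proof}

\end{document}
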